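\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}

\title{Extremes of Order Statistics Processes\\ of Arbitrary Rank and Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_{r:n}(t)$ be the $r$th largest of $n$ independent copies of a stationary process $X$.
For fixed $r$ and $n$, D\c{e}bicki, Hashorva, Ji and Ling found under Albin's conditions the exact
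asymptotics of the probability that $X_{r:n}$ exceeds a high level $u$ on $[0,T]$.
We obtain asymptotics whose relative error tends to zero uniformly in $n$ under the same conditions, and
uniformly over all $1\le r\le n<\infty$ under one more condition on the small-scale behaviour of $X$.
An example shows that Albin's conditions alone do not determine the asymptotics when $r\to\infty$, however slowly.
The new condition holds for Gaussian and skew-Gaussian processes. In the Gaussian case we allow all real levels and,
under Berman's condition, arbitrarily long intervals. It follows that the generalized Pickands constant of $r$
Gaussian processes of index $\alpha$ is asymptotically a multiple of $r^{2/\alpha}$.
The proofs use a comparison inequality for order statistics that requires no distributional assumption.
\end{abstract}

\section{Introduction and Main Result}\label{sec1}

Consider independent copies $X_1,X_2,\ldots$ of a stationary process $\{X(t),t\ge0\}$ whose paths are almost surely
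continuous, and write $X_{1:n}(t)\ge\cdots\ge X_{n:n}(t)$ for the ordered values of $X_1(t),\ldots,X_n(t)$. We study
\[
P_{r,n}(T,u):=\PP\Big(\sup_{t\in[0,T]}X_{r:n}(t)>u\Big),
\]
the probability that at some moment of $[0,T]$ at least $r$ of the $n$ copies are simultaneously above $u$.
Such conjunction probabilities give the significance levels of the tests of Worsley and Friston \cite{WF}
in brain imaging.

The exact asymptotics of $P_{r,n}(T,u)$ as $u\to\infty$ were found in \cite{DHJT14} for Gaussian $X$, and by
D\c{e}bicki, Hashorva, Ji and Ling \cite{DHJL} for every $X$ that satisfies Albin's conditions.
Later work covers self-similar processes \cite{Ling}, non-stationary and dependent Gaussian coordinates
\cite{DHJT15,DHW}, other path functionals \cite{ISN}, limit laws on long intervals \cite{DHJL17}, and
error bounds for smooth Gaussian processes \cite{Pham}. In all these papers the number of coordinates is fixed.
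For $n\to\infty$ there are functional limit theorems for a fixed number of upper order statistics \cite{Kab,DE}
and for central quantiles \cite{Swanson}. They describe typical values and do not give the relative size
of small probabilities.

In this paper $r$ and $n$ may depend on $u$ in any way. We first recall Albin's conditions \cite{Albin,AJ},
in the form used in \cite{DHJL}. Put $p=p(u):=\PP(X(0)>u)$ and $c_{r,n}:=\binom nr$.

\medskip\noindent
{\bf Condition A}: The distribution function of $X(0)$ is continuous and $p(u)>0$ for all $u$. There are a positive
function $w=w(u)$, a positive non-increasing function $q=q(u)\to0$ and a process $\xi$ such that, as $u\to\infty$,
we have $p(u+x/w)\sim e^{-x}p(u)$ for all $x\in\R$, and the finite-dimensional distributions of
$\{w(X(qt)-u),t>0\}$ given $X(0)>u$ converge to those of $\xi$.

\smallskip\noindent
{\bf Condition B}: With $g(t):=\PP(X(qt)>u\mid X(0)>u)$, for all $a,T>0$,
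\[
\lim_{M\to\infty}\limsup_{u\to\infty}\sum_{M\le k\le T/(aq)}g(ak)=0 .
\]

\noindent
{\bf Condition C}: There are $C,\lambda_0,\gamma_1,\gamma_2>0$ and $\gamma_3>1$ such that, for large $u$ and
$0<t^{\gamma_1}<\lambda<\lambda_0$,
\[
\PP\big(X(qt)>u+\lambda/w,\ X(0)\le u\mid X(qt)>u\big)\le Ct^{\gamma_3}\lambda^{-\gamma_2}.
\]

Theorem 1 of \cite{DHJL} states that under these conditions the generalized Albin constant
\begin{equation}\label{Ar}
\A_r:=\lim_{a\downarrow0}\frac1a\,\PP\Big(\sup_{k\ge1}\min_{i\le r}\xi^{(i)}(ak)\le0\Big),
\end{equation}
where the $\xi^{(i)}$ are independent copies of $\xi$, exists in $(0,\infty)$, and that for fixed $r$, $n$ and $T$
\begin{equation}\label{old}
P_{r,n}(T,u)\sim T\A_r\,c_{r,n}\,p^r/q,\qquad u\to\infty .
\end{equation}

When $r$ is large, an excursion of $X_{r:n}$ is much shorter than $q$, and it is governed by the copies that are
very close to $u$. We therefore need a condition on smaller scales. Let $V$ be a continuous process.
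We say that a sequence of continuous processes $Y$ \emph{has tangent $V$ at rate $v$}, where $v$ is a sequence of
positive numbers, if for all $K,M>0$ and all bounded continuous $F:C[0,M]\to\R$
\begin{gather}
v^{-1}\,\EE\big(F(Y);\,|Y(0)|\le K\big)\to\int_{-K}^K\EE F(x+V)\,dx,\label{tan1}\\
\lim_{K\to\infty}\limsup\ v^{-1}\,\PP\big(|Y(0)|>K,\ Y\text{ has a zero in }[0,M]\big)=0.\label{tan2}
\end{gather}

\noindent
{\bf Condition D}: There are $\beta\in(0,1]$ and a continuous $\beta$-self-similar process $V$ with
$b:=\EE\max(-V(1),0)\in(0,\infty)$ such that, along every sequence with $u\to\infty$ and $s\downarrow0$,
\begin{equation}\label{Yus}
Y_{u,s}(t):=s^{-\beta}w\,\big(X(qst)-u\big)
\end{equation}
has tangent $V$ at rate $ps^\beta$.

\medskip
Condition D concerns a single copy of $X$ and involves neither $r$ nor $n$. The answer will be expressed through
\begin{equation}\label{mutheta}
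\mu:=\PP(X_{r:n}(0)>u)=\sum_{k=r}^nc_{k,n}p^k(1-p)^{n-k},\qquad
\theta:=\min\Big(1,\frac{(n-r)p}{r(1-p)}\Big)
\end{equation}
and the following family of constants. For $\theta\in[0,1)$ let $\{x_j\}$ be a Poisson process with intensity
$(1-\theta)^{-2}$ on $(0,\infty)$ and $\theta(1-\theta)^{-2}$ on $(-\infty,0]$, let $V_j$ be copies of $V$, and let
$\PP(G=j)=(1-\theta)\theta^j$ for $j\ge0$. Let $E$ be a unit exponential variable and $Z_\beta$ a fractional
Brownian motion with variance $t^\beta$. All these objects are independent. Define
\begin{gather*}
\Xi_\theta(t):=G+\sum_j\big(\I\{x_j+V_j(t)>0\}-\I\{x_j>0\}\big),\quad \theta<1,\\
\Xi_1(t):=E+\sqrt{2b}\,Z_\beta(t)-bt^\beta,
\end{gather*}
and
\begin{equation}\label{K}
\K(\theta):=\lim_{m\to\infty}2^m\,\PP\big(\Xi_\theta(k2^{-m})<0\text{ for all }k\ge1\big),\qquad\theta\in[0,1].
\end{equation}
By the representation of the Pickands constant $\mathcal H_\beta$ in \cite{AC}, we have
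$\K(1)=b^{1/\beta}\mathcal H_\beta$. Our main result is as follows.

\begin{theorem}\label{T1}
Suppose that $X$ satisfies conditions A, B and C, and let $T>0$.
\begin{itemize}
\item[(i)] For every $r\ge1$, as $u\to\infty$, uniformly in $n\ge r$,
\begin{equation}\label{main1}
P_{r,n}(T,u)\sim1-\exp\big(-T\A_r\,c_{r,n}\,p^r/q\big).
\end{equation}
\item[(ii)] If condition D also holds, then the limit \eqref{K} exists and defines a continuous function
$\K:[0,1]\to(0,\infty)$, we have $\A_r\sim\K(0)r^{1/\beta}$ as $r\to\infty$, and as $u\to\infty$,
uniformly in $1\le r\le n<\infty$,
\begin{equation}\label{main2}
P_{r,n}(T,u)\sim1-\exp\Big(-T\A_r\,\frac{\K(\theta)}{\K(0)}
\Big((1-\theta)^2+\frac\theta r\Big)^{1/\beta}\,\frac\mu q\Big).
\end{equation}
\end{itemize}
\end{theorem}

Uniformity refers to the ratio of the two sides, so the formulas remain exact for arbitrarily small probabilities.
In particular, they identify the range of validity of \eqref{old}.

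\begin{corollary}\label{C1}
Assume conditions A--D and let $r$ and $n$ vary with $u\to\infty$. Then \eqref{old} holds if and only if
$(n-r)p\to0$ and the right-hand side of \eqref{old} tends to $0$.
\end{corollary}

Section~\ref{sec2} treats Gaussian and skew-Gaussian processes and shows that condition D cannot be omitted.
Section~\ref{sec3} contains the proofs. The comparison inequalities on which they rest are proved in the Appendix.

\section{Gaussian Processes and the Role of Condition D}\label{sec2}

Let $X$ be a centered stationary Gaussian process with continuous paths whose covariance function satisfies,
for some $\alpha\in(0,2]$,
\begin{equation}\label{corr}
\rho(t)=1-|t|^\alpha+o(|t|^\alpha)\quad(t\to0),\qquad\rho(t)<1\quad(t>0).
\end{equation}
For $m\ge1$ and $\delta\in(0,1]$ the associated skew-Gaussian process is
\[
\zeta(t)=\delta\Big(\sum_{i=1}^mX_i^2(t)\Big)^{1/2}+\sqrt{1-\delta^2}\,X_{m+1}(t).
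\]
Both $X$ and $\zeta$ satisfy conditions A, B and C with $w=u$, $q=u^{-2/\alpha}$ and
$\xi(t)=E+\sqrt2Z_\alpha(t)-t^\alpha$; see \cite[Sections 2 and 3.2]{DHJL}.
We write $\A_{r,\alpha}$ for the constant \eqref{Ar} of this $\xi$, $\K_\alpha$ for the function \eqref{K} with
$V=\sqrt2Z_\alpha$ and $\beta=\alpha/2$, and $\varphi,\Phi$ for the standard normal density and distribution function.

\begin{theorem}\label{T2}
Assume \eqref{corr}.
\begin{itemize}
\item[(i)] Both $X$ and $\zeta$ satisfy condition D with $V=\sqrt2Z_\alpha$ and $\beta=\alpha/2$.
Hence \eqref{main2} holds for both, and $\A_{r,\alpha}\sim\K_\alpha(0)\,r^{2/\alpha}$ as $r\to\infty$.
\item[(ii)] For $X$ and fixed $T>0$, along every sequence of $1\le r\le n$ and $u\in\R$ with $\mu\to0$,
\begin{equation}\label{gauss}
P_{r,n}(T,u)\sim1-e^{-T\Lambda},\qquad
\Lambda:=\A_{r,\alpha}\,\frac{\K_\alpha(\theta)}{\K_\alpha(0)}\Big((1-\theta)^2\,\frac{\varphi(u)}p\Big)^{2/\alpha}\mu .
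\end{equation}
\item[(iii)] If $\rho(t)\ln t\to0$ as $t\to\infty$, then \eqref{gauss} holds uniformly in $T\ge T_0$, for every $T_0>0$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks}.
a) The level in \eqref{gauss} need not grow. For the median process ($r/n\to1/2$) and fixed $u>0$ we get,
with $\theta_0=p/(1-p)$,
\[
P_{r,n}(T,u)\sim T\,\K_\alpha(\theta_0)\Big(\frac{n(1-\theta_0)^2\varphi(u)}{2p}\Big)^{2/\alpha}\mu,\qquad n\to\infty.
\]
For fixed $r$ and $n$, part (iii) gives back the Gumbel limit theorem of \cite[Theorem 4.1 a)]{DHJL17}.

b) Section 3 of \cite{DHJT15} bounds $\A_{r,\alpha}$ from below by a multiple of $r^{1/\alpha}$, and $\A_{r,1}$ from
above by a quantity exponential in $r$. Pham \cite{Pham} showed that $\A_{r,2}$ is linear in $r$.
Part (i) settles the growth for every $\alpha$.

c) We have $\K_\alpha(1)=\pi^{-1/\alpha}\mathcal H_{\alpha/2}$. The halving of the index is the effect found for tagged
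particles by Harris \cite{Harris} and by D\"urr, Goldstein and Lebowitz \cite{DGL}, and for empirical quantiles by
Swanson \cite{Swanson}. Constants built from local Poisson fields, as $\K(\theta)$ is for $\theta<1$, occur in
Chan's work on scan statistics \cite{Chan}.

d) For $\alpha=2$ and $\theta<1$, the process $\Xi_\theta$ is a random walk that steps down at rate $b(1-\theta)^{-2}$
and up at $\theta$ times this rate. It starts at $0$ with probability $1-\theta$, and from $-1$ it never returns to $0$
with probability $1-\theta$. Thus $\K_2\equiv b=1/\sqrt\pi$, and $\Lambda=r(1-\theta)^2\varphi(u)\mu/(\sqrt\pi\,p)$.
For $\alpha<2$ we have no closed form for $\K_\alpha$.

\medskip
One may ask whether conditions A, B and C suffice at least for slowly growing $r$. They do not.

\begin{theorem}\label{T3}
Let $r(u)\to\infty$ be any function with positive integer values. There are continuous stationary processes $X$ and
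$\widetilde X$ with $N(0,1)$ marginals that satisfy conditions A, B and C with the same $w$, $q$ and $\xi$, and
levels $u_k\to\infty$, such that with $r=r(u_k)$ and any $T>0$
\[
\PP\Big(\sup_{t\in[0,T]}\widetilde X_{r:r}(t)>u_k\Big)\sim3\,\PP\Big(\sup_{t\in[0,T]}X_{r:r}(t)>u_k\Big),\qquad k\to\infty.
\]
\end{theorem}

\section{Proofs}\label{sec3}

As in Albin \cite{Albin}, we first find the asymptotics on a grid and then let its mesh tend to zero.
From \cite{DHJL}, the proof of Theorem~\ref{T1} uses only \eqref{Ar} and the case $n=r$ of \eqref{old}.

A uniform statement is proved by verifying it along an arbitrary sequence of parameters, and we may pass to
subsequences. The index of the sequence is suppressed, unspecified limits refer to it, and inequalities are claimed
for large indices. The letter $C$ denotes positive constants that do not depend on the index. We write
$x_+=\max(x,0)$, $p_*=\min(p,1-p)$ and
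\[
\ve:=1-\theta,\qquad L:=r(1-p)\ve^2=\frac{(r-np)_+^2}{r(1-p)},\qquad\pi_k:=c_{k,n}p^k(1-p)^{n-k}.
\]
The passage from grids to intervals always has the following form. Suppose that a sequence of probabilities $P$ and
a positive sequence $y$ satisfy, for each mesh $a$,
\begin{equation}\label{sand}
(1+o(1))\big(1-e^{-H(a)y}\big)\le P\le(1+o(1))\big(1-e^{-H(a)y}\big)+(\eta(a)+o(1))\,y,
\end{equation}
where $H(a)\to H\in(0,\infty)$ and $\eta(a)\to0$ as $a\to0$. Then $P\sim1-e^{-Hy}$: for bounded $y$ let $a\to0$,
and for $y\to\infty$ use the lower bound.

\subsection{Proof of Theorem \ref{T1}}

We start with three lemmas that do not involve condition D.

\begin{lemma}\label{Lbin}
Every sequence $(r,n,p)$ with $p\in(0,1)$ and $\mu\to0$ has a subsequence of one of the types
\begin{center}
{\rm(I)} $r$ is constant and $np\to0$; \qquad {\rm(II)} $L\to\infty$ and $\theta\to\theta_0\in[0,1]$.
\end{center}
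For type {\rm(I)}, $\mu\sim\pi_r\sim c_{r,n}p^r$. For type {\rm(II)}, $\mu\sim\pi_r/\ve$, and a $\Bin(n,p)$ variable $N$
has the following properties. If $\theta_0<1$, then $\PP(N=r+j)/\mu\to(1-\theta_0)\theta_0^j$ for $j\ge0$.
If $\theta_0=1$, then $\PP(N\ge r+x/\ve)/\mu\to e^{-x}$ for $x\in\R$.
\end{lemma}

\begin{proof}
Suppose that $L$ is bounded and put $\sigma^2=np(1-p)$. As $r(1-p)\le\sigma^2+(r-np)_+$, we get $r-np\le C(\sigma+1)$.
Since $\mu\to0$, the central limit theorem forces $\sigma$ to be bounded. If $p>1/2$, then
$\mu\ge p^n\ge e^{-4\sigma^2}$. So eventually $p\le1/2$, and $np$ and $r$ are bounded.
Now $\mu\ge\pi_r\ge(np/r)^re^{-2np}$ gives $np\to0$. This proves the dichotomy.

For $j\ge0$ we have $\pi_{r+j}\le\pi_r\theta^j$, which settles all cases with $\theta\to0$. If $\theta_0>0$, then
$\min(r,n-r)\ve^2\ge\theta L\to\infty$ and
\[
\frac{\pi_{r+i+1}}{\pi_{r+i}}=\theta\,\frac{1-i/(n-r)}{1+(i+1)/r}.
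\]
Hence $\pi_{r+j}\sim\pi_r\theta^j$ uniformly in $|j|\le K/\ve$, for each $K$. Summation gives the claims.
\end{proof}

\begin{lemma}\label{Lpoi}
Consider a sequence of stationary $\{0,1\}$-valued sequences $(J_k)_{k\ge0}$ with $0<\mu=\PP(J_0=1)\to0$, and integers
$m\to\infty$. Suppose that $h_i:=\lim\PP(J_1=\cdots=J_i=0\mid J_0=1)$ exists for each $i$, and put $h:=\lim_ih_i$.
Suppose that numbers $\Delta_k\in[0,C\mu]$ satisfy
\[
\Big|\Cov\Big(\prod_{i\in\cS}(1-J_i),\prod_{j\in\cT}(1-J_j)\Big)\Big|\le\sum_{i\in\cS,\,j\in\cT}\Delta_{|i-j|}
\]
for all disjoint finite sets $\cS,\cT$, and that
\begin{equation}\label{sum}
\lim_{M\to\infty}\limsup\ \frac1\mu\sum_{k=M}^m\Delta_k=0 .
\end{equation}
Then $h>0$ and $\PP(\max_{k\le m}J_k=1)\sim1-e^{-hm\mu}$.
\end{lemma}

\begin{proof}
Let $Q_j=\PP(J_1=\cdots=J_j=0)$ and $h_0=1$. Splitting according to the last index with $J_k=1$ gives, for fixed $j$,
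\[
1-Q_j=j\mu(\bar h_j+o(1)),\qquad\bar h_j:=(h_0+\cdots+h_{j-1})/j .
\]
By the Cauchy--Schwarz inequality, $1-Q_j\ge(j\mu)^2/(j\mu+j^2\mu^2+2j\sum_{k=1}^m\Delta_k)$.
The sum is $O(\mu)$ by \eqref{sum}. So $\bar h_j$ is bounded away from $0$, and $h=\lim\bar h_j>0$.

Let $m\mu$ be bounded and $i=\lfloor m/j\rfloor$. We have $|Q_m-Q_{ij}|\le j\mu=o(m\mu)$. Separating one block of length
$j$ at a time, we obtain for each $M$
\[
|Q_{ij}-Q_j^i|\le i\sum_{k=1}^m\min(k,j)\Delta_k\le m\mu\Big(\frac{CM^2}j+\frac1\mu\sum_{k=M}^m\Delta_k\Big).
\]
Also $Q_j^i=\exp(-m\mu(\bar h_j+o(1)))$. Letting $j\to\infty$ and then $M\to\infty$ gives $Q_m=e^{-hm\mu}+o(m\mu)$,
which is the claim. If $m\mu\to\infty$, apply this with $\lfloor x/\mu\rfloor$ in place of $m$ and let $x\to\infty$.
\end{proof}

\begin{lemma}\label{LB}
Assume condition B and let $u\to\infty$. For each $a>0$ there is a constant $C_a$ such that, for every $T>0$ and all
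large $u$,
\begin{equation}\label{Bsum}
\sum_{0\le k\le T/(aq)}g(ak)\le C_a,\qquad\sup_{x\ge0}\sum_{0\le k\le T/q}g(x+k)\le4C_1 .
\end{equation}
Moreover $p/q\to0$, and $P_{r,n}(T,u)\to1$ along any sequence with $\liminf\mu>0$.
\end{lemma}

\begin{proof}
Condition B bounds the first sum for $T=1$. For general $T$ choose $M$ so that the terms with $k\ge M$ eventually
contribute at most $1$. The other terms eventually belong to the sum for $T=1$.

Let $m=\lfloor T/q\rfloor$ and $U_x=\sum_{k=0}^{2m}\I\{X(q(x+k))>u\}$. By stationarity and the Cauchy--Schwarz inequality,
\[
(m+1)\,p\sum_{k=0}^mg(x+k)\le\EE U_0U_x\le\EE U_0^2\le2(2m+1)\,p\,C_1,
\]
which is the second bound. Since $\EE U_0^2\ge(2m+1)^2p^2$, we also get $\limsup p/q\le C_1/T$ for every $T$.

The correlation of $\I\{X(0)>u\}$ and $\I\{X(qt)>u\}$ equals $(g(t)-p)/(1-p)\le g(t)$. By \eqref{covR} in the Appendix,
$\sum_{k=0}^m\I\{X_{r:n}(qk)>u\}$ therefore has variance at most $2C_1(m+1)\mu$. Its mean is $(m+1)\mu$, and
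Chebyshev's inequality gives the last claim.
\end{proof}

The next three lemmas deal with sequences of type (II). We state them in a form that also serves for
Theorems~\ref{T2} and~\ref{T3}. Let $Y$ be a sequence of continuous stationary processes, let $p=\PP(Y(0)>0)$, and let
$(r,n,p)$ be of type (II). We do not assume $p\to0$. Let $N(t)$ count those of $n$ independent copies of $Y$ that are
positive at $t$, and let $c(t)$ be the correlation of $\I\{Y(0)>0\}$ and $\I\{Y(t)>0\}$. Put
$\ell:=\lceil L^{1/\beta}\rceil$ and $v:=p(1-p)/L$, so that
\begin{equation}\label{ident}
\frac{rv}p=\frac1{\ve^2},\qquad\frac{(n-r)v}{1-p}=\frac\theta{\ve^2},\qquad r-np=\frac L\ve .
\end{equation}
With $V$, $\beta$, $b$ as in condition D and a sequence $S\to\infty$, we assume the following.
\begin{itemize}
\item[(H1)] $Y$ has tangent $V$ at rate $v$.
\item[(H2)] $z(t):=\PP(Y\text{ has a zero in }[0,t])\le Cvt^\beta$ for $0<t\le1$.
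\item[(H3)] $L(1-c(t))\ge\min(t^\beta,L)/C$ for $0\le t\le2S$.
\item[(H4)] $\sum_{k\ge0:\,x+k\ell\le2S}\big(c(x+k\ell)_++p_*\big)\le C$ for $0\le x<\ell$.
\end{itemize}

\begin{lemma}\label{Lfdd}
If $\theta_0<1$, then given $N(0)\ge r$ the finite-dimensional distributions of $N(\cdot)-r$ converge to those of
$\Xi_{\theta_0}$. If $\theta_0=1$ and $x\in\R$, then given $N(0)\ge r+x/\ve$ those of $\ve(N(\cdot)-r)-x$ converge to
those of $\Xi_1$.
\end{lemma}

\begin{proof}
Fix $0=t_0<t_1<\cdots<t_d$ and call $(\I\{y(t_i)>0\})_{0\le i\le d}$ the pattern of a path $y$. A path with a non-constant
pattern has a zero, and the sets $\{y(t_i)=0\}$ are null for the limit measure in \eqref{tan1}. So (H1) gives, for each
non-constant pattern $\sigma$,
\begin{equation}\label{pattern}
v^{-1}\PP(Y\text{ has pattern }\sigma)\to\int_\R\PP(x+V\text{ has pattern }\sigma)\,dx<\infty .
\end{equation}
In particular, the sum defining $\Xi_\theta(t)$ has finitely many non-zero terms, and
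\begin{equation}\label{dt}
d(t):=\PP(Y(0)>0\ge Y(t))=\PP(Y(t)>0\ge Y(0))\sim vbt^\beta .
\end{equation}

Lemma~\ref{Lbin} gives the limit law of the initial value. It remains to find the limit of the increments given
$N(0)=k$, for an arbitrary sequence with $k-r=O(1/\ve)$. We then have $k$ paths conditioned on $Y(0)>0$ and $n-k$ paths
conditioned on $Y(0)\le0$, all independent. Each has a non-constant pattern with probability $O(1/L)$, and by
\eqref{ident}
\begin{equation}\label{weights}
\ve^2kv/p\to1,\qquad\ve^2(n-k)v/(1-p)\to\theta_0 .
\end{equation}
If $\theta_0<1$, the numbers of paths with the various non-constant patterns therefore converge to independent Poisson
variables. By \eqref{pattern} and \eqref{weights}, their means are those of the system $\{x_j+V_j\}$.

If $\theta_0=1$, the vector $(\ve(N(t_i)-k))_{i\le d}$ is a sum of independent vectors whose entries are bounded by
$\ve\to0$. The mean of $\ve(N(t)-k)$ is $-\ve(k-np)d(t)/(p(1-p))\to-bt^\beta$. By \eqref{weights}, the variance of
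$\ve(N(t)-N(t'))$ is $2d(|t-t'|)/v+o(1)\to2b|t-t'|^\beta$; here the squared means of the summands contribute $O(1/L)$.
Lindeberg's theorem completes the proof.
\end{proof}

\begin{lemma}\label{Lgrid}
For $a=2^{-m_0}$, $m_0\ge0$, let $\Gamma_a=a\Z\cap[0,1]$. Then
\[
\eta(a):=\limsup\ \mu^{-1}\,\PP\Big(\sup_{[0,1]}N\ge r>\max_{\Gamma_a}N\Big)
\]
is finite and tends to $0$ as $m_0\to\infty$.
\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $a$.

\emph{Case $\theta_0<1$.} Call a path active if it has a zero in $[0,1]$, and let
$\nu=v^{-1}\PP(Y\in\cdot\,,\ Y\text{ active})$. By (H2) its mass is at most $C$. Suppose that the event in the lemma
occurs and that exactly $j$ copies are active. Then $r-i$ copies are positive throughout $[0,1]$, for some $1\le i\le j$.
The active copies that are positive at a time when $N\ge r$ cannot all be positive at one point of $\Gamma_a$.
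So the vector of active paths lies in the closed set
\[
F_{j,a}=\bigcup_{\emptyset\ne I\subset\{1,\ldots,j\}}
\Big\{(y_1,\ldots,y_j):\ \max_{\Gamma_a}\min_{l\in I}y_l\le0\le\sup_{[0,1]}\min_{l\in I}y_l\Big\}.
\]
By \eqref{ident}, whenever the factorials are defined,
\[
\frac{n!\,p^{r-i}(1-p)^{n-r-j+i}\,v^j}{j!\,(r-i)!\,(n-r-j+i)!}
\le\frac{\pi_r}{j!}\Big(\frac{rv}p\Big)^i\Big(\frac{(n-r)v}{1-p}\Big)^{j-i}\le\frac{\mu\,\ve^{-2j}}{j!}.
\]
The probability in the lemma is thus at most $\mu\sum_{j\ge1}\ve^{-2j}\nu^{\otimes j}(F_{j,a})/(j-1)!$.
By dominated convergence it suffices to show that $\limsup\nu^{\otimes j}(F_{j,a})\to0$ as $a\to0$, for fixed $j$.

By \eqref{tan2} we may restrict to $|y_l(0)|\le K$ for all $l$. By \eqref{tan1} and the portmanteau theorem, the upper
limit is then at most $\int_{[-K,K]^j}\PP((x_l+V_l)_{l\le j}\in F_{j,a})\,dx$. As $a\to0$ the sets $F_{j,a}$ decrease to
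the set where $\sup_{[0,1]}\min_{l\in I}y_l=0$ for some $I$. For fixed $I$ and fixed paths $V_l$, this equation has one
solution $x$ on each line parallel to $(1,\ldots,1)$. Hence the integral tends to $0$.

\emph{Case $\theta_0=1$.} We use chaining. Let $m_1$ be the largest integer with $2^{m_1\beta}\le\ve^{-2}$, and put
\[
\delta=2\sum_{m>m_0}2^{-m\beta/4},\qquad r_m=r-\frac\delta\ve+\frac1\ve\sum_{m_0<i\le m}2^{-i\beta/4}\le r-\frac\delta{2\ve}.
\]
If $\sup_{[0,1]}N\ge r$ and $\max_{\Gamma_a}N<r_{m_0}$, then one of the following occurs:
\begin{itemize}
\item[(a)] $N(s)<r_{m-1}$ and $N(s+2^{-m})\ge r_m$, for some $m_0<m\le m_1$ and $s\in2^{-m}\Z\cap[0,1)$;
\item[(b)] $N(s)<r-\delta/(2\ve)$ and $\sup_{[s,s+2^{-m_1}]}N\ge r$, for some $s\in2^{-m_1}\Z\cap[0,1)$.
\end{itemize}

For (a), let $t=2^{-m}$. Given $N(s+t)=k$, we have $N(s)=k-U+U'$ with independent $U\sim\Bin(k,d(t)/p)$ and
$U'\sim\Bin(n-k,d(t)/(1-p))$. This law increases stochastically with $k$, because $d(t)/p+d(t)/(1-p)\le C/L\le1$.
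So it suffices to consider $k=\lceil r_m\rceil$, which lies in $[np,r]$ by \eqref{ident}. Then by (H2)
\[
\EE U'\le\EE U\le Ct^\beta/\ve^2,\qquad\EE U-\EE U'=\frac{(k-np)d(t)}{p(1-p)}\le Ct^\beta/\ve .
\]
For $\lambda=\ve t^{-\beta/2}\le1$ it follows that
\[
\EE e^{\lambda(U-U')}\le\exp\big(\lambda(\EE U-\EE U')+\lambda^2(\EE U+\EE U')\big)\le C.
\]
As $\lambda(r_m-r_{m-1})=2^{m\beta/4}$ and $\PP(N(0)\ge r_{m_0})\sim e^\delta\mu$, the probability of (a) is at most
\[
\mu\,\eta_1(a),\qquad\eta_1(a):=Ce^\delta\sum_{m>m_0}2^m\exp(-2^{m\beta/4}).
\]

For (b), let $z=z(2^{-m_1})$, so that $rz/p\le C$. If $N(s)=r-j$, at least $j$ of the other $n-r+j$ copies must have a
zero in $[s,s+2^{-m_1}]$. For given $s$ and $j$ this has probability at most
\[
\pi_{r-j}\binom{n-r+j}j\Big(\frac z{1-p}\Big)^j=\pi_r\binom rj\Big(\frac zp\Big)^j\le\mu\,\frac{C^j}{j!}.
\]
The sum over $j>\delta/(2\ve)$ and the $2^{m_1}\le\ve^{-2/\beta}$ points $s$ is $o(\mu)$.

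These bounds with $a=1$ show that $B:=\limsup\mu^{-1}\PP(\sup_{[0,1]}N\ge r)$ is finite. Splitting according to the last
exceedance in $\Gamma_a$ and using Lemmas~\ref{Lbin} and~\ref{Lfdd}, we see that
$\mu^{-1}\PP(\max_{\Gamma_a}N\ge r+x/\ve)\to e^{-x}B_a$, where $B_a\le B$ does not depend on $x$.
Taking $x=-\delta$ and $x=0$ gives $\eta(a)\le\eta_1(a)+(e^\delta-1)B$, which tends to $0$.
\end{proof}

\begin{lemma}\label{LII}
Under {\rm(H1)--(H4)}, the limit $\K(\theta_0)$ exists in $(0,\infty)$ and
\[
\PP\Big(\sup_{[0,S]}N\ge r\Big)\sim1-\exp\big(-\K(\theta_0)S\mu\big).
\]
\end{lemma}

\begin{proof}
Fix $a=2^{-m_0}$ and put $J_k=\I\{N(ak)\ge r\}$. By Lemma~\ref{Lcomp} in the Appendix, $\mu\to0$ and we may take
$\Delta_k=(c(ak)_++2p_*)R(c(ak))$ in Lemma~\ref{Lpoi}. The grid $a\Z$ is a union of $\ell/a$ translates of $\ell\Z$.
So \eqref{Rbound}, (H3) and (H4) give
\[
\frac1\mu\sum_{M\le k\le2S/a}\Delta_k\le8\sum_{k\ge M}e^{-(ak)^\beta/C}+\frac{C\ell}a\,e^{-L/C},
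\]
which proves \eqref{sum}. By Lemmas~\ref{Lpoi}, \ref{Lfdd} and~\ref{Lgrid}, for any integers $S'\to\infty$ with $S'\le2S$,
the bounds \eqref{sand} hold for $P=\PP(\sup_{[0,S']}N\ge r)$ with $y=S'\mu$ and
\[
H(a)=a^{-1}\PP(\Xi_{\theta_0}(ak)<0\text{ for all }k\ge1)>0.
\]
Choosing $S'$ with $S'\mu\to0$, we find $H(a')\le H(a)+\eta(a)$ for all dyadic $a,a'$. Hence $H(a)$ converges to
$\sup_{a'}H(a')\in(0,\infty)$. Now take $S'=\lfloor S\rfloor$ and $S'=\lceil S\rceil$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
(i) If $\liminf\mu>0$, both sides of \eqref{main1} tend to $1$, by Lemma~\ref{LB} and $c_{r,n}p^r\ge\mu$.
Since $L\le r$, we may otherwise assume that the sequence is of type (I).

Fix $a>0$ and put $J_k=\I\{X_{r:n}(aqk)>u\}$. Given $J_0=1$, with probability tending to $1$ exactly $r$ copies exceed $u$
at time $0$, and none of the others exceeds $u$ at any of a fixed number of grid points. For $t>0$ the variable $\xi(t)$
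has no atom at $0$, because
\[
\PP\big(w|X(qt)-u|\le x\mid X(0)>u\big)\le\PP\big(w|X(0)-u|\le x\big)/p\to e^x-e^{-x}.
\]
By condition A the limits $h_i$ of Lemma~\ref{Lpoi} therefore exist, and $H(a):=h/a$ is the expression under the limit in
\eqref{Ar}. By Lemma~\ref{Lcomp} we may take $\Delta_k=(g(ak)+2p)\mu$. Then \eqref{sum} holds with
$m=\lfloor T/(aq)\rfloor$, by condition B and $p/q\to0$. So, with $\Gamma=aq\Z\cap[0,T]$,
\[
\PP\big(\max_\Gamma X_{r:n}>u\big)\sim1-\exp(-H(a)T\mu/q).
\]
For $n=r$ the right-hand side is asymptotic to $H(a)Tp^r/q$. A union bound over the sets of $r$ copies and
\eqref{old} with $n=r$ now give
\begin{align}
\PP\Big(\sup_{[0,T]}X_{r:n}>u\ge\max_\Gamma X_{r:n}\Big)
&\le c_{r,n}\,\PP\Big(\sup_{[0,T]}X_{r:r}>u\ge\max_\Gamma X_{r:r}\Big)\notag\\
&=(\A_r-H(a)+o(1))\,T\mu/q .\label{errI}
\end{align}
Thus \eqref{sand} holds with $y=T\mu/q\sim Tc_{r,n}p^r/q$, and \eqref{main1} follows.

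(ii) Consider a sequence of type (II) with $u\to\infty$. We verify (H1)--(H4) for $Y=Y_{u,1/\ell}$ and $S=T\ell/q$.
Since $p\ell^{-\beta}\sim v$, (H1) is condition D. That condition holds along every sequence, so by \eqref{tan1},
\eqref{tan2} and the argument for \eqref{dt} there are $s_0,u_0$ such that, for $s\le s_0$ and $u\ge u_0$,
\[
\PP(X\text{ hits }u\text{ in }[0,qs])\le Cps^\beta,\qquad\tfrac12bs^\beta\le1-g(s)\le\tfrac14 .
\]
The first bound gives (H2). As $c(t)\le g(t/\ell)$, Lemma~\ref{LB} gives (H4).

For (H3) it remains to bound $1-g(s)$ away from $0$ on $[s_0,2T/q]$. By stationarity $1-g$ is subadditive. Take an integer
$J>2C_{s_0}$ and suppose that $1-g(s)\le1/(4J)$ for some $s$ in this interval. Then $g\ge1/2$ at the $J$ distinct points
$s_0\lceil js/s_0\rceil$, $1\le j\le J$. For large $u$ this contradicts \eqref{Bsum} with $3JT$ in place of $T$.

Lemma~\ref{LII} now yields
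\begin{equation}\label{typeII}
P_{r,n}(T,u)\sim1-e^{-\K(\theta_0)y},\qquad y:=TL^{1/\beta}\mu/q .
\end{equation}
Every $\theta_0\in[0,1]$ arises from some such sequence. Moreover $L$ can be made to grow as fast as we wish compared with
$u$, so by \eqref{Rbound} we can arrange that $y\to0$. Then $P_{r,n}(T,u)/y\to\K(\theta_0)\in(0,\infty)$.

Let $\theta_j\to\theta_0$. For each $j$ choose $(r,n,u)$ with $u\ge j$ and $L\ge j$ such that $y$, $|\theta-\theta_j|$ and
$|P_{r,n}(T,u)/y-\K(\theta_j)|$ are all at most $1/j$. Applying \eqref{typeII} to this diagonal sequence gives
$\K(\theta_j)\to\K(\theta_0)$, so $\K$ is continuous. Similarly, let $n=r\to\infty$ and let $u\to\infty$ so fast that
\eqref{old} holds and $y\to0$. Here $\theta=0$, $L\sim r$ and $\mu=p^r$, so \eqref{typeII} gives $\A_r\sim\K(0)r^{1/\beta}$.

Finally we check \eqref{main2} along an arbitrary sequence. For type (II) we have $r\ge L\to\infty$ and $\theta/r=o(\ve^2)$,
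so \eqref{main2} is \eqref{typeII}. For type (I) we have $\theta\to0$, so it is \eqref{main1}. If $\liminf\mu>0$, both sides
tend to $1$, by Lemma~\ref{LB} and because $\A_r(\ve^2+\theta/r)^{1/\beta}\ge(r\ve^2+\theta)^{1/\beta}/C\ge(3/4)^{1/\beta}/C$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
Let $x$ be the right-hand side of \eqref{old}, and write that of \eqref{main2} as $1-e^{-y}$. Whenever $\theta\to0$ we have
$y\sim(1-p)^{n-r}x$, which proves sufficiency.

Conversely, let $1-e^{-y}\sim x$. Then $x$ is bounded, so $\mu\le c_{r,n}p^r\to0$ and we may assume type (I) or (II).
In both cases $\theta/r\le\ve^2$ eventually and $\mu\le\pi_r/\ve$, whence $y\le C(1-p)^{n-r}x$. Thus $(n-r)p$ is bounded,
which in both cases forces $\theta\to0$. Therefore $(1-p)^{n-r}(1-e^{-y})/y\to1$. Both factors are at most $1$, so
$(n-r)p\to0$ and $x\sim y\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

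From now on $X$ is Gaussian and satisfies \eqref{corr}, $\beta=\alpha/2$ and $V=\sqrt2Z_\alpha$.

\begin{lemma}\label{Ltan}
Consider any sequence of $u\in\R$, $w>0$ and $s\downarrow0$ with $w/(1+|u|)$ bounded away from $0$ and $\infty$, and put
$q=w^{-2/\alpha}$. Then the process \eqref{Yus} has tangent $V$ at rate $s^\beta\varphi(u)/w$.
If $w=u\to\infty$, the same process built from $\zeta$ has tangent $V$ at rate $s^\beta\PP(\zeta(0)>u)$.
\end{lemma}

\begin{proof}
Let $h=(qs)^\beta=s^\beta/w\to0$ and $W(t)=(X(qst)-\rho(qst)X(0))/h$. This centered Gaussian process is independent of
$X(0)$. By \eqref{corr} its covariance converges to that of $V$, and $\EE(W(t)-W(t'))^2\le C|t-t'|^\alpha$.
So $W$ converges in law to $V$ in $C[0,M]$. By Dudley's bound and the Borell--TIS inequality \cite{AT},
$\PP(\sup_{[0,M]}|W|>x)\le Ce^{-x^2/C}$. For $Y=Y_{u,s}$ we have
\begin{equation}\label{reg}
Y(t)=\rho(qst)Y(0)-(1-\rho(qst))\,u/h+W(t),
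\end{equation}
and the middle term is $O(s^\beta)$ on $[0,M]$. The density of $Y(0)$ at $x$, divided by the rate, is
$\varphi(u+hx)/\varphi(u)$. This tends to $1$ locally uniformly and is at most $e^{|x|}$. Hence \eqref{tan1} holds.
A zero of $Y$ in $[0,M]$ requires $\sup_{[0,M]}|W|\ge|Y(0)|/2-1$, which gives \eqref{tan2}.

Next write $\zeta=f(\boldsymbol X)$, where $\boldsymbol X=(X_1,\ldots,X_{m+1})$, and let $\varrho$ be the norm of
$(X_1(0),\ldots,X_m(0))$. The function $f$ is positively homogeneous and $1$-Lipschitz, and its gradient is a unit vector.
Let $\boldsymbol W$ be the vector of the processes $W$ of the coordinates. Then \eqref{reg} holds for $\zeta$ with $W$
replaced by
\[
\widetilde W(t)=\frac{f(\rho(qst)\boldsymbol X(0)+h\boldsymbol W(t))-f(\rho(qst)\boldsymbol X(0))}h
=\nabla f(\boldsymbol X(0))\cdot\boldsymbol W(t)+O\big(h|\boldsymbol W(t)|^2/\varrho\big).
\]
We have $|\widetilde W|\le|\boldsymbol W|$, and the main term is a copy of $W$ independent of $\boldsymbol X(0)$.
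For $\delta<1$ the density of $(\zeta(0),\varrho)$ at $(y,x)$, $x>0$, is proportional to
\[
e^{-y^2/2}\,x^{m-1}\exp\Big(-\frac{(x-\delta y)^2}{2(1-\delta^2)}\Big),
\]
and for $\delta=1$ we have $\zeta(0)=\varrho$. In both cases the density of $\zeta(0)$ is at most
$C(1+|y|)^{m-1}e^{-y^2/2}$, it is asymptotic to a multiple of $y^{m-1}e^{-y^2/2}$ as $y\to\infty$, and $\varrho\to\infty$ in
probability given $\zeta(0)=y\to\infty$. So the density of $Y(0)$, divided by the rate, tends to $1$ locally uniformly and is
at most $C(1+|x|)^{m-1}e^{|x|}$. We conclude as before.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Part (i) follows from Lemma~\ref{Ltan} with $w=u$ and Theorem~\ref{T1}.

(ii) For type (I) we have $u\to\infty$, and \eqref{gauss} is \eqref{main1}. For type (II) take $w=\varphi(u)/(p(1-p))$,
which is of order $1+|u|$ on $\R$, and $q=w^{-2/\alpha}$, $Y=Y_{u,1/\ell}$, $S=T\ell/q$. Lemma~\ref{Ltan} gives (H1).
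Since it holds along every sequence with $s\downarrow0$, it also gives
\begin{equation}\label{hit}
\PP(X\text{ hits }u\text{ in }[0,qs])\le Cs^\beta\varphi(u)/w
\end{equation}
for all small $s$, uniformly in $u$. This is (H2).

For $qs\le2T$ we have $1-\rho(qs)\ge s^\alpha/(Cw^2)$. The derivative of a bivariate normal orthant probability with respect
to the correlation is the bivariate density, so
\[
\PP(X(0)>u\ge X(qs))=\frac1{2\pi}\int_{\rho(qs)}^1\frac{e^{-u^2/(1+y)}}{\sqrt{1-y^2}}\,dy
\ge\frac{\varphi(u)\min(s^\beta,1)}{Cw}.
\]
Here we kept only the range $1-y\le\min(s^\alpha,1)/(Cw^2)$, on which $u^2/(1+y)\le u^2/2+C$. The left-hand side equals
$p(1-p)(1-c(\ell s))$, so (H3) follows.

For $u\ge0$, symmetry and the independence of $X(t)-\rho(t)X(0)$ and $X(0)$ give
\begin{equation}\label{two}
\PP(X(t)>u\mid X(0)>u)\le2\,\PP\big(X(t)-\rho(t)X(0)\ge(1-\rho(t))u\big)\le2e^{-u^2(1-\rho(t))/4}.
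\end{equation}
The correlation $c$ does not change when $u$ is replaced by $-u$. Hence $c(\ell s)_+\le Ce^{-s^\alpha/C}$ for all $u\in\R$ and
$qs\le2T$. As $p_*/q$ is bounded, (H4) holds. Finally $\K_\alpha(\theta_0)S\mu\sim T\Lambda$ by part (i), so
Lemma~\ref{LII} proves \eqref{gauss}.

(iii) Let $T\ge T_0$ vary along the sequence. If $T$ converges, use (ii) and monotonicity in $T$. The case $T\Lambda\to\infty$,
$T\to\infty$ reduces to the other cases on replacing $T$ by $\max(1,x/\Lambda)$ and letting $x\to\infty$.
So assume that $T\to\infty$ and $T\Lambda\le C$.

Let $\tau=u^{-2/\alpha}$ for type (I) and $\tau=q/\ell$ for type (II). Then $\Lambda$ is of order $\mu/\tau$, so for fixed $a$
the grid $a\tau\Z$ has $O(1/\mu)$ points in $[0,2T]$. The discretization bounds \eqref{errI} (with $T=1$) and
Lemma~\ref{Lgrid} can be summed over consecutive intervals with endpoints on the grid. Rounding $T$ to a whole number of
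these intervals changes it by a factor $1+o(1)$. So \eqref{sand} holds with $y=T\mu/\tau$ once we verify \eqref{sum} for the
lags $t=ak\tau\le2T$.

By Lemma~\ref{Lgauss} we may now take $\Delta_k=|c|R(c)$, where $c$ is the correlation of $\I\{X(0)>u\}$ and $\I\{X(t)>u\}$.
Since $|c|\le c_++2p_*$, the lags $t\le1$ are covered by the previous estimates. We show that the lags $t>1$ contribute
$o(\mu)$. We have $\rho_0:=\sup_{t\ge1}|\rho(t)|<1$, because $\rho(t)\to0$ and $|\rho(t)|=1$ would imply $\rho(2t)=1$.
Define $\gamma>0$ by $2/(1+\rho_0)=1+3\gamma$.

Suppose first that $\tau<\mu^\gamma$. We have $1/\tau\le C((1+L)(1+|u|))^{2/\alpha}$, and $L\le4\ln(2/\mu)$ by \eqref{Rbound}.
So $|u|$ exceeds a positive power of $1/\mu$. By \eqref{two}, $|c|\le Ce^{-u^2(1-\rho_0)/4}=o(\mu)$. Thus $\Delta_k=o(\mu^2)$
uniformly, which suffices.

Suppose now that $\tau\ge\mu^\gamma$. By the Hermite expansion, the covariance of $\I\{X_{r:n}(0)>u\}$ and $\I\{X_{r:n}(t)>u\}$
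is $f(\rho(t))$, where $f$ is a power series with non-negative coefficients and $f(0)=0$. Hence $\Delta_k\le f(|\rho(t)|)$.
Nelson's hypercontractive inequality \cite{Nelson} states that $\EE\chi(\boldsymbol Z)\chi(\boldsymbol Z')\le\|\chi\|_{1+x}^2$ for
standard normal vectors with cross-covariance $x$ times the identity, $0\le x\le1$. It gives $f(x)\le\mu^{2/(1+x)}$.
The $O(\mu^{-2\gamma})$ lags in $(1,\mu^{-\gamma}]$ therefore contribute $O(\mu^{1+\gamma})$. For larger lags put
$x=1/\ln(1/\mu)$. Then $|\rho(t)|=o(x)$ uniformly, and by convexity
$\Delta_k\le|\rho(t)|f(x)/x\le e^2\mu^2|\rho(t)|/x=o(\mu^2)$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $X$ be Gaussian with $\rho(t)=e^{-t^2}$, so that $\beta=1$, $w=u$ and $q=1/u$. We fold its state space on a scale that
conditions A, B and C do not see. Put
\[
y_1=1,\qquad y_{k+1}=y_k+\delta_k/y_k,\qquad\delta_k=\big(\inf_{u\ge y_k}r(u)\big)^{-1/2}.
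\]
Then $y_k\to\infty$ and $\delta_k\to0$. Let $\chi$ be the continuous map that fixes the endpoints of each interval
$[\Phi(y_k),\Phi(y_{k+1})]$, has slopes $3,-3,3$ on its three thirds, and is the identity below $\Phi(1)$.
It preserves Lebesgue measure. So $\psi=\Phi^{-1}\circ\chi\circ\Phi$ preserves the normal law. The function $\psi$ maps each
$[y_k,y_{k+1}]$ onto itself, and there $|\psi'|=3\exp(O(\delta_k))$. In particular it is Lipschitz. Put $\widetilde X=\psi(X)$.

As $u\to\infty$ we have $\sup_{x\ge u/2}u|\psi(x)-x|\to0$, and the events $\{\widetilde X(0)>u\}$ and $\{X(0)>u\}$ differ by an
event of probability $o(p)$. Thus $\widetilde X$ satisfies condition A with the same $w$, $q$ and $\xi$ as $X$.
For large $u$, $\widetilde X(t)>u$ implies $X(t)>u-1/u$. Hence by \eqref{two}
\begin{equation}\label{gtilde}
\PP(\widetilde X(qs)>u\mid\widetilde X(0)>u)\le Ce^{-s^2/C},\qquad qs\le2T,
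\end{equation}
which gives condition B. For $t\le1$, conditioning on $X(qt)$ shows that
\[
\EE\big((X(qt)-X(0))^2;\ X(qt)>u-1/u\big)\le Cpt^2/u^2 .
\]
Since $\psi$ is Lipschitz, Chebyshev's inequality gives condition C with $\gamma_1=\lambda_0=1$ and $\gamma_2=\gamma_3=2$.

Define $u=u_k$ by $2\Phi(u_k)=\Phi(y_k)+\Phi(y_{k+1})$, and let $n=r=r(u_k)$. This sequence is of type (II), with $\theta=0$ and
$\ell\sim r\ge\delta_k^{-2}$. The level $u$ has three preimages $x_1<x_2<x_3$ under $\psi$, and
$\{\psi>u\}=(x_1,x_2)\cup(x_3,\infty)$. We check (H1)--(H4) for $Y(t)=\ell u(\widetilde X(qt/\ell)-u)$ and $S=T\ell/q$.

By Lemma~\ref{Ltan}, each $Y_j(t)=\ell u(X(qt/\ell)-x_j)$ has tangent $V$ at rate $v$. The distance from $x_j$ to the corners of
$\psi$ is of order $\delta_k/u$, and $\ell\delta_k\to\infty$. So $Y=\pm3(1+o(1))Y_j$ uniformly where $Y_j$ is bounded, and
$\{|Y(0)|\le K\}$ is a disjoint union of three events on which $Y_j(0)$ ranges over an interval converging to $[-K/3,K/3]$.
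As $V$ is symmetric, the limit in \eqref{tan1} is
\[
3\int_{-K/3}^{K/3}\EE F(3x+3V)\,dx=\int_{-K}^K\EE F(x+3V)\,dx .
\]
A zero of $Y$ is a zero of some $Y_j$, and $|Y(0)|\le C|Y_j(0)|$ for each $j$. This gives \eqref{tan2} and, with \eqref{hit}, (H2).
So $Y$ has tangent $3V$. Condition (H4) follows from \eqref{gtilde}.

For (H3) let $s>0$ and $s'=\min(s,1)$. The intervals $(x_1,x_2)$ and $(x_2,x_3)$ have equal normal measure. So $\{\psi>u\}$
carries at least half of the measure of $(x_1,x_1+s'/u)$, which is at least $ps'/C$. Given $X(0)$ in this interval,
$X(qs)\le x_1$ has probability at least $1/C$, because $\sqrt{1-\rho^2(qs)}\ge s'/(Cu)$. Therefore
$\PP(\widetilde X(0)>u\ge\widetilde X(qs))\ge ps'/C$, which is (H3).

The paths of $V$ are linear, so $-\Xi_0$ is a Poisson process of rate $b$ and $\K(0)=b$. For $3V$ the constant is $3b$.
As $S\mu\sim Trup^r\to0$, Lemma~\ref{LII} shows that the two probabilities in the theorem are asymptotic to $3bS\mu$ and $bS\mu$.
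\qed

\section{Appendix}\label{sec4}

The comparison inequalities for order statistics in \cite{DHJL,DHJL17} concern Gaussian arrays. The first inequality below
holds for arbitrary distributions. It has the form of Newman's inequality \cite{Newman}, which bounds a covariance by a sum of
pairwise terms, but it does not assume association. The proof uses Lindeberg's replacement method.

Let $\cS$ and $\cT$ be disjoint finite sets, and let $x=(x_s)_{s\in\cS\cup\cT}$ be a random vector of Bernoulli variables with
mean $p\in(0,1)$ and correlations $c_{st}$. Let $N=(N_s)$ be the sum of $n$ independent copies of $x$, and put
$f_\cS(N)=\I\{\max_{s\in\cS}N_s<r\}$. The quantities $\mu$, $\theta$ and $L$ are defined from $(r,n,p)$ as before.

\begin{lemma}\label{Lcomp}
There is a polynomial $R$, depending only on $(r,n,p)$, such that
\begin{gather}
\Cov\big(\I\{N_s\ge r\},\I\{N_t\ge r\}\big)=c_{st}R(c_{st}),\qquad0\le R(c_{st})\le\mu,\label{covR}\\
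\big|\Cov(f_\cS(N),f_\cT(N))\big|\le\sum_{s\in\cS,\,t\in\cT}\big((c_{st})_++2p_*\big)R(c_{st}).\label{comp}
\end{gather}
If $r>np$, then also
\begin{equation}\label{Rbound}
\mu\le2e^{-L/4},\qquad R(c_{st})\le4\mu\exp\big(-\tfrac14L\min(1-c_{st},\tfrac12)\big).
\end{equation}
\end{lemma}

\begin{proof}
Expand the function $\I\{z_1+\cdots+z_n\ge r\}$ on $\{0,1\}^n$ in the orthonormal basis
$\prod_{i\in I}\big((z_i-p)/\sqrt{p(1-p)}\big)$, $I\subset\{1,\ldots,n\}$, and call the coefficients $\omega_I$.
The identity in \eqref{covR} then holds with $R(c)=\sum_{I\ne\emptyset}\omega_I^2c^{|I|-1}$, and
$|R(c)|\le R(|c|)\le R(1)=\mu(1-\mu)$.

Let $x'$ have the same law as $x$ on $\cS$ and on $\cT$, with these two parts independent. Replacing the $n$ copies of $x$ by
copies of $x'$, one at a time, turns $\EE f_\cS f_\cT$ into $\EE f_\cS\,\EE f_\cT$. In step $i$ let $N^i$ be the sum of the other
$n-1$ vectors. Then
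\[
f_\cS(N^i+x)=f_\cS(N^i)-D_\cS(x),\qquad0\le D_\cS(x)\le\sum_{s\in\cS}x_s\,\I\{N^i_s=r-1\},
\]
and likewise for $\cT$. Given $N^i$, the terms linear in $D_\cS$ or $D_\cT$ have the same expectation for $x$ and $x'$.
So the change in step $i$ is $\EE D_\cS(x)D_\cT(x)-\EE D_\cS(x')D_\cT(x')$, a difference of non-negative numbers. Therefore
\[
\big|\Cov(f_\cS,f_\cT)\big|\le\sum_{s,t}\max(\EE x_sx_t,p^2)\,Q_{st},\qquad Q_{st}:=\sum_{i=1}^n\PP(N^i_s=N^i_t=r-1).
\]
For singletons the bound on $D_\cS$ is an equality, so the same computation gives $c_{st}R(c_{st})=c_{st}\,p(1-p)\,Q_{st}$.
As $Q_{st}$ is a polynomial in $c_{st}$, we get $R(c_{st})=p(1-p)Q_{st}\ge0$, also for $c_{st}=0$.
Since $\max(\EE x_sx_t,p^2)=p^2+p(1-p)(c_{st})_+$, this proves \eqref{comp} for $p\le1/2$. For $p>1/2$ argue in the same way from
\[
0\le f_\cS(N^i+x)-f_\cS(N^i+\boldsymbol1)\le\sum_{s\in\cS}(1-x_s)\,\I\{N^i_s=r-1\}.
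\]

Let $r>np$, $c=c_{st}$ and $m=r(1-p)(1-c)$. Given $N_s=k\ge r$, we have $N_t-N_s=U'-U$ with independent binomial variables
such that $\EE U\ge m$ and $\EE U'\le\theta m$. By Chernoff's bound,
\[
\PP(U'\ge U)\le\inf_{z\ge1}\exp\big(\theta m(z-1)-m(1-1/z)\big)=e^{-m(1-\sqrt\theta)^2}\le e^{-L(1-c)/4}.
\]
The pair $(N_s,N_t)$ is exchangeable, so
\[
0\le\mu^2+cR(c)=\PP(N_s\ge r,N_t\ge r)\le2\,\PP(N_t\ge N_s\ge r)\le2\mu e^{-L(1-c)/4}.
\]
This holds for every possible value of the correlation, in particular for all $c\in[0,1]$. The value $c=0$ gives the bound on
$\mu$. The bound on $R(c)$ follows directly for $c\ge1/2$, from $R(c)\le R(1/2)$ for $|c|\le1/2$, and from
$R(c)\le\mu^2/|c|$ for $c<-1/2$.
\end{proof}

For Gaussian vectors the term $2p_*$ can be avoided, which is what allows long intervals.

\begin{lemma}\label{Lgauss}
If $x_s=\I\{X(s)>u\}$, where $(X(s))_{s\in\cS\cup\cT}$ is a Gaussian vector with $N(0,1)$ components, then
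\[
\big|\Cov(f_\cS(N),f_\cT(N))\big|\le\sum_{s\in\cS,\,t\in\cT}|c_{st}|\,R(c_{st}).
\]
\end{lemma}

\begin{proof}
Let $\boldsymbol X=(X_i(s))$ be the array of the $n$ copies, $\boldsymbol X(s)\in\R^n$ its columns, and $\rho_{st}=\EE X(s)X(t)$.
Let $\boldsymbol X^h=h\boldsymbol X+\sqrt{1-h^2}\,\boldsymbol X'$, where $\boldsymbol X'$ is an independent copy of $\boldsymbol X$.
Let $\chi:\R^n\to[0,1]$ be a mollification of the indicator that at least $r$ coordinates exceed $u$, so that $\partial_i\chi\ge0$.
Put $F_\cS=\prod_{s\in\cS}(1-\chi(\boldsymbol X(s)))$. The Gaussian covariance identity reads
\[
\Cov(F_\cS,F_\cT)=\sum_{s\in\cS,\,t\in\cT}\rho_{st}\int_0^1\sum_{i=1}^n
\EE\big(\partial_{i,s}F_\cS(\boldsymbol X)\,\partial_{i,t}F_\cT(\boldsymbol X^h)\big)\,dh .
\]
We have $0\le-\partial_{i,s}F_\cS\le\partial_i\chi(\boldsymbol X(s))$, with equality on the right for $\cS=\{s\}$. So the $(s,t)$ term is
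at most $|\Cov(\chi(\boldsymbol X(s)),\chi(\boldsymbol X(t)))|$ in absolute value. Now remove the mollification and use \eqref{covR}.
\end{proof}

\end{document}
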